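\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\mex}{\operatorname{mex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{\bf G\"ollnitz's (big) partition theorem\\ with a bound on every part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When its two bounds are equal, the double bounded key identity of Alladi and Berkovich yields G\"ollnitz's (big) theorem with a bound on the largest part. We prove, by an explicit bijection, a version in which every part has its own bound. This gives the partition theorems asked for by Alladi and Berkovich for unequal bounds, and by Berkovich and Riese for their triple bounded identity. The underlying dissection leads to a key identity for every integer matrix, valid with arbitrary lattice path weights, elliptic ones included. We also obtain a bounded theorem of G\"ollnitz type for every directed graph, and show that its gap conditions cannot in general have finite range.
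\end{abstract}

\section{Introduction}

The purpose of this paper is to refine G\"ollnitz's (big) partition theorem \cite{G} so that each part may be bounded separately. We begin by describing the two sets to be compared.

A \emph{Type-1 partition} \cite{AAG} is a partition $m_1>\dots>m_t$ whose parts carry the primary colors $\A,\B,\C$ or the secondary colors $\A\B,\A\C,\B\C$, ordered by
\begin{equation}\label{order}
\A\B<\A\C<\A<\B\C<\B<\C .
\end{equation}
A part $1$ must have a primary color. If $m_l-m_{l+1}=1$, then either the two parts have the same primary color or $m_l$ has the higher color. Let $a,b,c,ab,ac,bc$ be the numbers of parts in the six colors ($ab$, $ac$, $bc$ are single symbols). The \emph{content} is $(i,j,k)$, where
\begin{equation}\label{content}
i=a+ab+ac,\qquad j=b+ab+bc,\qquad k=c+ac+bc .
\end{equation}
The \emph{reach} of the part $m_l$ is $m_l+l-1$, that is, the part plus the number of larger parts. The reaches decrease weakly from $m_1$, and all are at least $t$.

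A \emph{triple} $\pi=(\pi_\A,\pi_\B,\pi_\C)$ consists of three partitions into distinct parts. Its content $(i,j,k)$ lists their numbers of parts, and its weight is the sum of all the parts. For a partition $\sigma$, let $\ell(\sigma)$ be the number of parts, $\sigma(p)$ the $p$-th largest part ($0$ if $p>\ell(\sigma)$), and $\sigma'(p)$ the number of parts $\ge p$. Put $\lambda(\sigma)=\sigma(1)$. Let $v^+$ and $v^-$ be the successor and predecessor of $v$ in the cycle $\A\to\B\to\C\to\A$. The \emph{entries} of $\pi$ are the numbers
\begin{equation}\label{entry}
\rho_v(p)=\pi_v(p)+p-1+\pi'_{v^-}(p),\qquad v\in\{\A,\B,\C\},\quad 1\le p\le\ell(\pi_v).
\end{equation}
The entry $\rho_v(p)$ has the secondary color $v^-v$ if $p$ is a part of $\pi_{v^-}$, and the color $v$ otherwise (here $\C\A=\A\C$). The \emph{Durfee number} of $\pi$ is the largest $t\ge0$ such that at least $t$ entries are $\ge t$.

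\begin{thm}\label{main}
There is a bijection $\pi\mapsto\tilde\pi$ from triples onto Type-1 partitions which preserves weight and content and has the following property. The number $t$ of parts of $\tilde\pi$ is the Durfee number of $\pi$, and in each color the reaches of $\tilde\pi$ exceeding $t$ are, with multiplicities, the entries of $\pi$ exceeding $t$.

Consequently, for any $n,i,j,k,t$ and any bounds $L_X(p)\ge t$, one for each color $X$ and each $p\ge1$, the following sets are equinumerous:
\begin{itemize}
\item[(i)] Type-1 partitions of $n$ with content $(i,j,k)$ and $t$ parts, in which the $p$-th largest part of color $X$ has reach $\le L_X(p)$ for all $X,p$;
\item[(ii)] triples of weight $n$ with content $(i,j,k)$ and Durfee number $t$, in which the $p$-th largest entry of color $X$ is $\le L_X(p)$ for all $X,p$.
\end{itemize}
\end{thm}

Conditions on parts or entries that do not exist are void. Since $t\le i+j+k$, one may sum over $t$ and so drop it from the statement whenever all bounds are at least $i+j+k$.

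The theorem shows in particular that the largest part of $\tilde\pi$ is the largest entry of $\pi$. Now $\rho_v(p)$ decreases weakly in $p$, and $\rho_v(1)=\lambda(\pi_v)+\ell(\pi_{v^-})$. Hence $\tilde\pi$ has all parts $\le L$ exactly when the parts of $\pi_\A,\pi_\B,\pi_\C$ are at most $L-k$, $L-i$, $L-j$, respectively. This is the bounded G\"ollnitz theorem of Alladi and Berkovich \cite[Theorem 1]{AB}.

They derived it from a polynomial identity with two bounds, which Berkovich and Riese \cite{BR} extended to three. Put $T_m=m(m+1)/2$. For integers $m,r$ let
\[
\qb{m}{r}=\prod_{s=1}^{r}\frac{1-q^{m-r+s}}{1-q^s}\quad(r\ge0),\qquad \qb{m}{r}=0\quad(r<0).
\]
The triple bounded identity is
\begin{align}
&\sum q^{T_t+T_{ab}+T_{ac}}\qb{L_2-t+b}{b}\qb{L_2-t}{ab}\qb{M-t+c}{c}\qb{M-t}{ac}\notag\\
&\qquad\times\left\{q^{T_{bc}}\qb{L_1-t+a}{a}\qb{M-t}{bc}+q^{T_{bc-1}}\qb{L_1-t+a-1}{a-1}\qb{M-t}{bc-1}\right\}\notag\\
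&=\sum_{s\ge0}q^{s(M+2)-T_s+T_{i-s}+T_{j-s}+T_{k-s}}\qb{L_1-s}{i-s}\qb{L_2-i}{j-s}\qb{L_2-i-j+s}{s}\qb{M-i-j}{k-s},\label{BR}
\end{align}
where the first sum is over the solutions of \eqref{content} and $t=a+b+c+ab+ac+bc$. The main identity of \cite{AB} is the case $L_1=L_2=L$. Both papers interpret only the case $L_1=L_2=M$ and pose the general case as a problem (\cite[\S5]{AB}, \cite[\S5]{BR}). For two primary colors it was settled in \cite{AB1}. Our solution uses $\mex\sigma$, the least positive integer that is not a part of $\sigma$.

\begin{thm}\label{unequal}
Let $L_1\ge j+k$, $L_2\ge i+k$ and $M\ge i+j$. The following sets are equinumerous:
\begin{itemize}
\item[(i)] Type-1 partitions of $n$ with content $(i,j,k)$, in which the reach is at most $L_1$ in color $\A$, at most $L_2$ in colors $\B,\A\B$, and at most $M$ in colors $\C,\A\C,\B\C$;
\item[(ii)] triples of weight $n$ and content $(i,j,k)$ with
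\[
\lambda(\pi_\A)\le L_1,\quad \lambda(\pi_\B)\le L_2-i,\quad \lambda(\pi_\C)\le M-i,\quad \pi_\C(\mex\pi_\A)\le M-i-j .
\]
\end{itemize}
Their generating functions are the left and the right side of \eqref{BR}, respectively.
\end{thm}

We do not assume \eqref{BR}. It will follow, for all integer bounds, from Theorem \ref{main}.

Combinatorial treatments of G\"ollnitz's theorem without bounds are due to Alladi \cite{A1}, Padmavathamma, Salestina and Sudarshan \cite{PSS}, Zhao \cite{Z} and Konan \cite{K}. We know of no earlier bijection for the bounded theorem. The device in \eqref{entry}, adding the parts of one partition as columns to another, comes from the work of Alladi and Gordon \cite{AG} on Schur's theorem and was iterated by Corteel and Lovejoy \cite{CL}. Alladi \cite{A2} connected G\"ollnitz's theorem with Sylvester's Durfee square identity. Durfee dissections of tuples of partitions were studied by Bouwknegt \cite{Bo} for symmetric matrices, and by Rim\'anyi, Weigandt and Yong \cite{RWY} for quivers of type $A$. The new point here is a dissection along an oriented cycle, in which each partition is cut at a place determined by the next.

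Theorem \ref{main} is proved in \S2 and \S3, and Theorem \ref{unequal} in \S4. In \S5 the cycle is replaced by an arbitrary integer matrix. The resulting key identity (Theorem \ref{key}) shows that the second term in the braces of \eqref{BR} comes from a determinant. In \S6 we prove a partition theorem for every directed graph (Theorem \ref{graph}), and \S7 lists some questions left open. Appendix A deals with small values of the bounds, and Appendix B records the elliptic weights. Throughout, $\chi(S)$ is $1$ if the statement $S$ holds and $0$ otherwise.

\section{Two dissections}

The first dissection is the subtraction of a staircase used in \cite{AAG,AB}. In a Type-1 partition with $t$ parts, call $m_l-(t+1-l)$ the \emph{excess} of $m_l$. Thus the excess is the reach minus $t$. Sorting the excesses by color gives six lists, which we regard as multisets.

\begin{lem}\label{euler}
Type-1 partitions correspond bijectively to systems of six finite lists of nonnegative integers such that
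\begin{itemize}
\item[(a)] no list of secondary color has a repeated member;
\item[(b)] the lists of colors $\A\B$ and $\A\C$ contain no $0$, and the list of color $\B\C$ contains $0$ only if the list of color $\A$ does.
\end{itemize}
The weight of the partition is $T_t$ plus the sum of all the lists.
\end{lem}

\pf The gap conditions say that the pairs (excess, color) decrease weakly in lexicographic order, and that only pairs of primary color repeat. So the lists determine the partition, and the gap conditions amount to (a). The condition on the part $1$ says that the lowest color with excess $0$, if there is one, is primary. By \eqref{order} this is (b). \qed

For a partition $\sigma$ into distinct parts and an integer $m$, let $\varphi_\sigma(m)$ be the number of parts greater than $m$. For $\eps\in\{0,1\}$, we say that $\sigma$ has the \emph{cut} $(m,r,\eps)$ if
\begin{equation}\label{cut}
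\varphi_\sigma(m)=r+\eps,\qquad \varphi_\sigma(m+\eps)=r .
\end{equation}
For $\eps=1$ this means that $m+1$ is a part and that exactly $r$ parts are larger.

\begin{lem}\label{durfee}
For each triple $\pi$ there is exactly one choice of integers $r_\A,r_\B,r_\C\ge0$ and $\eps\in\{0,1\}$ such that $\pi_v$ has the cut $(r_{v^+},r_v,\eps)$ for all three $v$.
\end{lem}

\pf Write $\varphi_v=\varphi_{\pi_v}$ and $f=\varphi_\A\circ\varphi_\B\circ\varphi_\C$. When its argument increases by $1$, each $\varphi_v$ decreases by $0$ or $1$. As there are three factors, so does $f$. Hence $x-f(x)$ increases in steps of $1$ or $2$, starting from a value $\le0$ at $x=0$. So there is exactly one $x\ge0$ for which one of the following holds, and the two cases exclude each other:
\[
f(x)=x,\qquad\text{or}\qquad f(x)=x+1\ \text{ and }\ f(x+1)=x .
\]
Solutions with $\eps=0$ correspond to the first case, through $r_\A=x$, $r_\C=\varphi_\C(x)$, $r_\B=\varphi_\B(r_\C)$.

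In the second case none of the three maps can send the two consecutive values it receives to a single value. So $\varphi_\C$ sends $(x,x+1)$ to some pair $(r_\C+1,r_\C)$. Next $\varphi_\B$ sends $(r_\C,r_\C+1)$ to some pair $(r_\B+1,r_\B)$, and $\varphi_\A$ sends $(r_\B,r_\B+1)$ to $(x+1,x)$. This is a solution with $\eps=1$ and $r_\A=x$. Conversely, every solution with $\eps=1$ arises in this way. \qed

\section{The bijection}

We now prove Theorem \ref{main}. Given a triple $\pi$, take $r_v$ and $\eps$ from Lemma \ref{durfee} and put
\[
R=r_\A+r_\B+r_\C,\qquad t=R+2\eps .
\]
For a primary color $v$ write $u=v^+$ and $w=v^-$. The partition $\pi_v$ consists of a set $S_v\subseteq\{1,\dots,r_u\}$ of small parts, the part $r_u+1$ if $\eps=1$, and the $r_v$ large parts
\begin{equation}\label{large}
\pi_v(p)=r_u+\eps+(r_v+1-p)+\mu_v(p),\qquad \mu_v(1)\ge\dots\ge\mu_v(r_v)\ge0 .
\end{equation}
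By the uniqueness in Lemma \ref{durfee}, triples correspond bijectively to arbitrary data $(\eps;r_v,S_v,\mu_v)$ of this kind.

Let $p\le r_v$. Since $\pi_w$ has $r_w+\eps$ parts greater than $r_v$, we get from \eqref{entry} and \eqref{large}
\begin{equation}\label{nu}
\rho_v(p)=t+\nu_v(p),\qquad\text{where}\qquad \nu_v(p)=\mu_v(p)+\#\{s\in S_w:s\ge p\}.
\end{equation}
Give $\nu_v(p)$ the color of $\rho_v(p)$. It is $wv$ if $p\in S_w$ and $v$ otherwise. With $\nu_v(r_v+1)=0$, the pairs $(\mu_v,S_w)$ correspond bijectively to the colored sequences that satisfy
\[
\nu_v(p)-\nu_v(p+1)\ge\chi\bigl(\nu_v(p)\text{ has secondary color}\bigr),\qquad 1\le p\le r_v .
\]
Splitting such a sequence by color produces an arbitrary list of nonnegative integers of color $v$ and an arbitrary list of distinct positive integers of color $wv$, with $r_v$ members in all. The sequence is recovered by sorting, with the secondary member placed last among equals.

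Do this for all three $v$. If $\eps=1$, adjoin one $0$ to the list of color $\A$ and one $0$ to the list of color $\B\C$. Every system of lists allowed by Lemma \ref{euler} arises exactly once, because $\eps$ is the number of zeros of color $\B\C$. Let $\tilde\pi$ be the corresponding Type-1 partition. It has $t$ parts, and $\pi\mapsto\tilde\pi$ is a bijection.

The letter $v$ occurs $r_v+|S_v|+\eps=\ell(\pi_v)$ times in the colors of $\tilde\pi$, so the content is preserved. Also $\sum_p\nu_v(p)=\sum_p\mu_v(p)+\sum_{s\in S_w}s$. Hence the weight of $\pi$ exceeds the sum of all the lists by
\begin{equation}\label{stair}
\sum_v\bigl(T_{r_v}+r_v(r_{v^+}+\eps)+\eps(r_{v^+}+1)\bigr)=T_R+\eps(2R+3)=T_t .
\end{equation}
So the weight is preserved too.

By \eqref{nu}, the reaches of $\tilde\pi$ are the entries $\rho_v(p)$ with $p\le r_v$, together with two reaches equal to $t$ if $\eps=1$. Every other entry satisfies
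\[
\rho_v(p)\le\rho_v(r_v+1)\le(r_u+\eps)+r_v+(r_w+\eps)=t ,
\]
and if $\eps=1$ the three entries $\rho_v(r_v+1)$ exist and equal $t$. Thus the reaches and the entries exceeding $t$ agree in each color. Moreover at least $R+3\eps\ge t$ entries are $\ge t$, while at most $R\le t$ entries are $>t$. So $t$ is the Durfee number.

Finally, the $p$-th largest member of a list is $\le L$ exactly when fewer than $p$ members exceed $L$. For $L\ge t$ this depends only on the members exceeding $t$. This completes the proof of Theorem \ref{main}.

\medskip
{\bf Remark 1}: To compute $\tilde\pi$, keep the entries exceeding $t$. Then bring the number of parts up to $t$ with parts of reach $t$, using the remaining letters and at most one secondary color $\B\C$. For example, $\pi=((6,3,1),(5,4,2),(7,2))$ has the entries
\[
\A_8,\ \A\C_6,\ \A_4;\qquad \A\B_8,\ \B_7,\ \A\B_6;\qquad \C_{10},\ \B\C_6 .
\]
Here $t=6$, and the reaches are $\C_{10},\A_8,\A\B_8,\B_7,\B\C_6,\A_6$. Subtracting $0,1,\dots,5$ gives $\tilde\pi=\C_{10}+\A_7+\A\B_6+\B_4+\B\C_2+\A_1$.

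\section{A partition theorem for unequal bounds}

We prove Theorem \ref{unequal}, beginning with the two generating functions.

For set (i), fix $a,b,\dots,bc$. A bound $L$ on the reach is a bound $L-t$ on the excess. Suppose $L_1,L_2,M\ge t$. By Lemma \ref{euler}, the systems of lists with no $0$ of color $\B\C$ give the first term in the braces of \eqref{BR}. Those with such a $0$, and hence with a $0$ of color $\A$, give the second. If one of the bounds is less than $t$, there are no partitions and the summand vanishes (Appendix A). So the generating function is the left side of \eqref{BR}.

For set (ii), let $s$ be the number of parts of $\pi_\C$ in the interval $(M-i-j,\,M-i]$. The last condition in (ii) says that $\mex\pi_\A>s$, that is, $\pi_\A$ contains $1,\dots,s$. For fixed $s$, the partitions $\pi_\A,\pi_\B,\pi_\C$ therefore have the generating functions
\[
q^{T_i}\qb{L_1-s}{i-s},\qquad q^{T_j}\qb{L_2-i}{j},\qquad q^{T_{k-s}+s(M-i-j)+T_s}\qb{M-i-j}{k-s}\qb{j}{s}.
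\]
(Note that $s\le j\le L_1$.) Their product is the $s$-th term on the right of \eqref{BR}, since $T_{i-s}=T_i-is+T_{s-1}$, likewise for $j$, and
\[
\qb{L_2-i}{j}\qb{j}{s}=\qb{L_2-i}{j-s}\qb{L_2-i-j+s}{s}.
\]

Next we give a bijection when $L_1,L_2,M\ge i+j+k$. By Theorem \ref{main}, set (i) corresponds to the triples whose entries obey the same bounds, color by color. For the entries $\rho_\B(p)$ this means $\lambda(\pi_\B)\le L_2-i$, and we leave $\pi_\B$ unchanged. For the entries $\rho_\C(p)$ it means $\lambda(\pi_\C)\le M-j$. The entries $\rho_\A(p)$ do not involve $\pi_\B$. So the conditions on $(\pi_\A,\pi_\C)$ say that the triple $(\pi_\A,\emptyset,\pi_\C)$ has its entries of colors $\A,\A\C,\C$ bounded by $L_1,M,M-j$, respectively.

These three bounds are at least $i+k$. By Theorem \ref{main} again, such pairs correspond to Type-1 partitions in the colors $\A,\A\C,\C$ with these bounds on the reach. When the letter $\B$ is absent, the conditions of Lemma \ref{euler} are symmetric in $\A$ and $\C$. So we may interchange the lists of colors $\A$ and $\C$, apply the inverse bijection, and interchange the two names once more. We arrive at the pairs $(\pi_\A,\pi_\C)$, of the same total weight and with $i$ and $k$ parts, for which $\lambda(\pi_\A)\le L_1$ and
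\[
\pi_\C(p)+p-1+\pi_\A'(p)\le\begin{cases}M&\text{if $p$ is a part of $\pi_\A$},\\ M-j&\text{otherwise},\end{cases}\qquad 1\le p\le k .
\]
The left side decreases weakly in $p$, and it equals $\pi_\C(p)+i$ both at $p=1$ and at $p=\mex\pi_\A$. So these inequalities are equivalent to the last two conditions in (ii).

This proves \eqref{BR} for $L_1,L_2,M\ge i+j+k$. For fixed $i,j,k$, both sides of \eqref{BR} are polynomials in $q^{L_1},q^{L_2},q^M$ with coefficients in $\mathbb Q(q)$. Hence \eqref{BR} holds for all integer bounds, and Theorem \ref{unequal} follows in the whole stated range.

\section{A key identity for every integer matrix}

Lemma \ref{durfee} is a fixed point theorem, and in this form it generalizes. Let $\alpha=(\alpha_{vu})$ be any $d\times d$ integer matrix and let $K\in\mathbb Z^d$. Define the Laurent polynomials
\[
J_{vu}=y_1^{\alpha_{1u}}\cdots y_{v-1}^{\alpha_{v-1,u}}\;\frac{y_v^{\alpha_{vu}}-1}{y_v-1},
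\]
which are derivatives in the sense of Fox \cite{F}. For $U\subseteq\{1,\dots,d\}$ expand the principal minor as
\[
\det(J_{vu})_{v,u\in U}=\sum_{\delta\in\mathbb Z^d}\kappa(U,\delta)\,y^\delta ,
\]
the empty minor being $1$. Given $U$, $\delta$ and $r\in\mathbb Z_{\ge0}^d$, we write
\[
\eps_v=\chi(v\in U),\qquad o_v=K_v+\sum_u\alpha_{vu}r_u+\delta_v .
\]

\begin{lem}\label{hopf}
For any partitions $\pi_1,\dots,\pi_d$ into distinct parts,
\[
\sum_{U,\delta}\kappa(U,\delta)\;\#\{r:\ \pi_v\text{ has the cut }(o_v,r_v,\eps_v)\text{ for every }v\}=1 .
\]
\end{lem}

\pf Let $\mathcal C$ be the exterior algebra on $e_1,\dots,e_d$ over $\mathbb Z[y_1^{\pm1},\dots,y_d^{\pm1}]$. Let $\partial$ be the antiderivation, linear over this ring, with $\partial e_v=y_v-1$. Then $\mathcal C$ is the chain complex of $\mathbb R^d$ divided into unit cubes, where $y^re_U$ is the cube $r+[0,1]^U$.

Put $f_u=\sum_vJ_{vu}e_v$. By telescoping, $\partial f_u=\prod_vy_v^{\alpha_{vu}}-1$. Hence the $\mathbb Z$-linear map
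\[
\Psi(y^re_{u_1}\cdots e_{u_m})=y^{K+\alpha r}f_{u_1}\cdots f_{u_m}
\]
commutes with $\partial$. With $\varphi_v=\varphi_{\pi_v}$, the one-dimensional maps
\[
y_v^m\mapsto y_v^{\varphi_v(m)},\qquad y_v^me_v\mapsto-\chi(m+1\text{ is a part of }\pi_v)\,y_v^{\varphi_v(m+1)}e_v
\]
also commute with $\partial$. So does their tensor product $\Phi$.

The image of $\Phi$ lies in the chain complex of the box $\prod_v[0,\ell(\pi_v)]$. Thus $\Phi\Psi$ restricts to an endomorphism of this finite complex, and it sends vertices to vertices. The box is contractible. By the Hopf trace formula \cite[\S22]{M}, the alternating sum of the traces on chains equals that on homology, which is $1$.

Since $\Phi$ does not change $U$, the diagonal coefficient of $\Phi\Psi$ at $y^re_U$ is the coefficient of $y^re_U$ in $\sum_\delta\kappa(U,\delta)\Phi(y^oe_U)$. The coefficient of $y^re_U$ in $\Phi(y^oe_U)$ is $(-1)^{|U|}$ if every $\pi_v$ has the cut $(o_v,r_v,\eps_v)$, and $0$ otherwise. No cube outside the box meets this condition, and the lemma follows. \qed

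A partition into $i_v$ distinct parts $\le N_v$ is a lattice path from $O=(0,0)$ to $E_v=(i_v,N_v-i_v)$. Its $m$-th step is east if $m$ is a part, and north otherwise. For each $v$, assign arbitrary commuting weights to the east steps of the lattice. Let $W_v(P,Q)$ be the sum, over all paths from $P$ to $Q$, of the product of these weights. Put
\[
P_v=(i_v-r_v-\eps_v,\ o_v-i_v+r_v+\eps_v),\qquad Q_v=P_v+(\eps_v,0).
\]

\begin{thm}\label{key}
Let the sums below run over all $U,\delta$ with $\kappa(U,\delta)\ne0$, and all $r$ with $0\le r_v\le i_v-\eps_v$. If $0\le o_v\le N_v-\eps_v$ in every term, then for arbitrary weights
\begin{equation}\label{weighted}
\sum_{U,\delta,r}\kappa(U,\delta)\prod_{v=1}^dW_v(O,P_v)\,W_v(P_v,Q_v)\,W_v(Q_v,E_v)=\prod_{v=1}^dW_v(O,E_v).
\end{equation}
Moreover, for all integers $i_v,K_v,N_v$,
\begin{multline}\label{qkey}
\sum_{U,\delta,r}\kappa(U,\delta)\prod_{v=1}^dq^{T_{r_v+\eps_v}+(r_v+\eps_v)o_v+T_{i_v-r_v-\eps_v}}\qb{N_v-o_v-\eps_v}{r_v}\qb{o_v}{i_v-r_v-\eps_v}\\
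=\prod_{v=1}^dq^{T_{i_v}}\qb{N_v}{i_v}.
\end{multline}
\end{thm}

\pf The partition $\pi_v$ has the cut $(o_v,r_v,\eps_v)$ exactly when its path passes through $P_v$ and $Q_v$. Multiply Lemma \ref{hopf} by the weight of the $d$ paths and sum over all paths. This gives \eqref{weighted}.

Now give the part $m$ the weight $q^m$. The three factors in \eqref{weighted} become
\[
q^{T_{i_v-r_v-\eps_v}}\qb{o_v}{i_v-r_v-\eps_v},\qquad q^{\eps_v(o_v+1)},\qquad q^{T_{r_v}+r_v(o_v+\eps_v)}\qb{N_v-o_v-\eps_v}{r_v}.
\]
So \eqref{qkey} holds when all $K_v$ and $N_v-K_v$ are large. For fixed $i_v$, both sides are polynomials in the $q^{K_v}$ and $q^{N_v-K_v}$, so it holds always. \qed

To return to G\"ollnitz's theorem, take $d=3$, $K=0$, $\alpha_{vu}=\chi(u=v^+)$ and $N_v=L_v-i_{v^-}$. Then $J=\alpha$. The only nonzero principal minors are the empty one and the full one, and both equal $1$. So all $\eps_v$ have a common value $\eps$. Put $t=\sum r_v+2\eps$, $b_v=i_{v^-}-r_{v^-}-\eps$ and $a_v=r_v-b_v$. The power of $q$ is $T_t+\sum T_{b_v}$, as in \eqref{stair}, and
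\[
\qb{N_v-r_{v^+}-\eps}{r_v}\qb{r_v}{b_v}=\qb{L_v-t+a_v}{a_v}\qb{L_v-t}{b_v}.
\]
When all $L_v$ equal $L$, the cases $\eps=0$ and $\eps=1$ are therefore the two terms on the left of \eqref{BR} with $L_1=L_2=M=L$. (In the second, $a=a_\A+1$ and $bc=b_\C+1$.) The right side of \eqref{qkey} is then the $q$-binomial cycle $q^{T_i+T_j+T_k}\qb{L-k}{i}\qb{L-i}{j}\qb{L-j}{k}$ of \cite{AB}.

\medskip
{\bf Remark 2}: With Schlosser's elliptic weights \cite{S}, every $W_v$ in \eqref{weighted} is a single quotient of theta products (Appendix B). Thus \eqref{weighted} contains an elliptic extension of the bounded key identity, in which each primary color has its own base, nome and two further parameters.

\medskip
{\bf Remark 3}: If $\alpha$ is the adjacency matrix of a directed graph, the minor indexed by $U$ is a signed sum over the coverings of $U$ by disjoint directed cycles. So only $U=\emptyset$ occurs for an acyclic graph, and no minus sign occurs if there is no directed cycle of even length. A single loop gives Sylvester's identity for partitions into distinct parts. A directed $d$-cycle gives a $q$-analog of the binomial cycles of Carlitz \cite{C} of length $d$. At $q=1$, \eqref{qkey} is a convolution of Rothe--Hagen type, and the minors play the role of the Jacobian in Good's Lagrange inversion formula \cite{Go}.

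\section{A bounded G\"ollnitz theorem for every directed graph}

The signs in Theorem \ref{key} can be avoided on the level of partitions, by moving one part at a time. Let $\Gamma$ be a directed graph on $\{1,\dots,d\}$ without loops or repeated arcs. A \emph{color} is a pair $X=(v,S)$ with $S\subseteq\{w:w\to v\}$. We call $v$ its \emph{head}, and we call $v$ and the members of $S$ its \emph{letters}. The directed triangle has exactly the six colors in \eqref{order}. For a vertex $u$ put
\[
\gamma_u(X)=\chi(u=v)+\chi(u\to v)+\#\{\text{letters $w$ of $X$ with }w\to u\}.
\]

Consider integers $m_1,\dots,m_t$ with colors $X_l=(v_l,S_l)$. Let $s_u(l)$ count, with multiplicity, the letters $w$ in $X_l,\dots,X_t$ with $w\to u$. The \emph{level} of a letter $u$ of $X_l$ is $m_l$ if $u$ is the head, and $s_u(l)+1$ otherwise. The sequence is a \emph{$\Gamma$-partition} if, for every $l$,
\begin{align}
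m_l&>s_{v_l}(l),\label{init}\\
m_l&\ge x+\gamma_u(X_l)+\dots+\gamma_u(X_{l'-1})+\chi(u>v_l)\label{gap}
\end{align}
whenever $l'\ge l$ and $u$ is a letter of $X_{l'}$ of level $x$. The \emph{height} of such a letter is $x+\gamma_u(X_1)+\dots+\gamma_u(X_{l'-1})$. The largest height is $m_1$.

\begin{thm}\label{graph}
For any integers $n$, $i_u$ and $L_u$, the following sets are equinumerous:
\begin{itemize}
\item[(i)] $\Gamma$-partitions of $n$ in which each letter $u$ occurs $i_u$ times, always with height $\le L_u$;
\item[(ii)] tuples $(\pi_1,\dots,\pi_d)$ of total weight $n$, in which $\pi_u$ has $i_u$ distinct parts, each at most $L_u-\sum_{w\to u}i_w$.
\end{itemize}
If all $L_u$ equal $L$, the condition on heights says that all parts are $\le L$.
\end{thm}

\pf For nonempty $\pi_u$ put $\eta_u(\pi)=\lambda(\pi_u)+\sum_{w\to u}\ell(\pi_w)$. Given a nonempty tuple $\pi$, choose $v$ with $(\eta_v(\pi),v)$ lexicographically largest. Let $S$ be the set of $w\to v$ for which $1$ is a part of $\pi_w$. Form $\pi^*$ by deleting the largest part of $\pi_v$ and subtracting $1$ from every part of every $\pi_w$ with $w\to v$, discarding zeros. The weight drops by $\eta_v(\pi)$. Define the image of $\pi$ to be the part $\eta_v(\pi)$ in color $(v,S)$, followed by the image of $\pi^*$.

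We claim that this is a bijection onto the $\Gamma$-partitions, and that $\eta_u(\pi)$ is the largest height of a letter $u$. The theorem follows from the claim, which we prove by induction on the number of letters.

Take a tuple $\pi^*$ and its image. Place an integer $m$ of color $X=(v,S)$ in front of that image. The only candidate for $\pi$ is obtained from $\pi^*$ in three steps: add $1$ to every part of $\pi_w^*$ for each $w\to v$; adjoin a part $1$ for each $w\in S$; and adjoin the part $m-s_v(1)$ to $\pi_v^*$.

This last part is positive exactly when \eqref{init} holds for $l=1$. If $\pi_v^*$ is nonempty, the new part exceeds all parts of $\pi_v^*$ exactly when $m\ge\eta_v(\pi^*)+\gamma_v(X)$. By induction, this is \eqref{gap} for $l=1$ and $u=v$. Assume these conditions. Then $\eta_v(\pi)=m$ is the largest height of a letter $v$.

Let $u\ne v$ with $\pi_u$ nonempty. If $\pi_u^*$ is nonempty, then
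\[
\eta_u(\pi)=\eta_u(\pi^*)+\gamma_u(X)\ge s_u(1)+1 .
\]
Otherwise $u\in S$ and $\eta_u(\pi)=s_u(1)+1$. In both cases $\eta_u(\pi)$ is the largest height of a letter $u$. Hence $v$ is the vertex chosen for $\pi$ exactly when \eqref{gap} holds for $l=1$ and all $u\ne v$. So the new sequence has one preimage if it is a $\Gamma$-partition, and none otherwise. \qed

For the triangle, Theorem \ref{graph} is a companion of the bounded G\"ollnitz theorem, with the same colors and different conditions. In general, \eqref{init} and \eqref{gap} relate parts that are far apart, and one would like conditions as local as those for Type-1 partitions. We show that this is impossible.

Say that a class of partitions in finitely many colors, each color being a set of letters, has \emph{finite range} if it is defined as follows: multiplicities are bounded, finitely many patterns are excluded together with all their translates, and finitely many further patterns are excluded among the smallest integers. Let $H_L$ count the members with all parts $\le L$, where each letter $u$ has weight $z_u$. By the transfer matrix method, $\sum_{L\ge0}H_Lx^L$ is a polynomial divided by $\det(I-x\mathcal T)$, for a matrix $\mathcal T$ with entries polynomial in the $z_u$.

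\begin{prop}
Let $\Gamma$ be the directed triangle together with a fourth vertex that receives an arc from each of the other three. Then no class of finite range can replace the $\Gamma$-partitions in Theorem \ref{graph}, even when all $L_u$ are equal and the weight $n$ is ignored.
\end{prop}

\pf Let $g_{L,m}$ be the number of triples with $m$ parts in all and with all entries $\le L$. We compute it from Theorem \ref{main} and Lemma \ref{euler}, giving each part the weight $x$ and each letter the weight $z$. Excess $0$ contributes $(1+z^3x^2)/(1-zx)^3$. Each excess $1,\dots,L-t$ contributes $(1+z^2x)^3/(1-zx)^3$. Summing over $L-t\ge0$ gives Carlitz's generating function
\[
\sum_{L,m\ge0}g_{L,m}x^Lz^m=\frac{1+z^3x^2}{(1-zx)^3-x(1+z^2x)^3}=\frac1{1-x-3zx-z^3x^2}.
\]

Suppose a class of finite range existed. Take the coefficient of $z_4$ in $\sum H_Lx^L$ and put $z_1=z_2=z_3=z$. The single part of $\pi_4$ is at most $L-m$, so the series $\sum_{L>m}(L-m)g_{L,m}x^Lz^m$ would be rational. Substituting $z=y/x$ turns it into a rational power series in $x$ and $y$. Its coefficient of $x^1$ would then be rational in $y$. But this coefficient is
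\[
\sum_{m\ge0}g_{m+1,m}y^m=\sum_{s\ge0}\binom{2s+1}{s}\frac{y^{3s}}{(1-3y)^{2s+2}}=\frac1{2y^3}\left(\frac{1-3y}{\sqrt{(1-3y)^2-4y^3}}-1\right),
\]
which is irrational because a cubic polynomial is not a square. \qed

\section{Prospects}

The key identity and the bounded partition theorem extend to all directed graphs, but local gap conditions do not. We have not determined the graphs that admit a theorem of finite range. A single arc and the directed triangle do. The argument of \S6 suggests that a directed cycle lying inside the in-neighborhood of a vertex is an obstruction, and it would be good to know whether there are others.

The four color theorem of Alladi, Andrews and Berkovich \cite{AAB} and Konan's theorems \cite{K} extend G\"ollnitz's theorem along different lines from \S6. We do not know an analog of the entries \eqref{entry} that would control every part in those theorems.

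The elliptic case of \eqref{weighted} is a terminating summation, proved here for integer bounds. Its analytic continuation, and its relation to the known multiple elliptic hypergeometric series, remain to be studied.

\section*{Appendix A}

Assume $L_1\ge j+k$, $L_2\ge i+k$ and $M\ge i+j$. We show that if one of these bounds is less than $t$, then the summand on the left of \eqref{BR} vanishes and set (i) of Theorem \ref{unequal} has no member with the given $a,b,\dots,bc$. By \eqref{content},
\[
L_1-t+a\ge bc,\qquad L_2-t+b\ge ac,\qquad M-t+c\ge ab .
\]

If $L_2<t$, then $0\le L_2-t+b<b$, so $\qb{L_2-t+b}{b}=0$. Also $b>0$, and a part of color $\B$ would have reach at least $t>L_2$. The case $M<t$ is the same, with $c$ in place of $b$.

If $L_1<t$, the same argument shows that there are no partitions and that the first term in the braces vanishes. The second term is zero unless $bc\ge1$. In that case $0\le L_1-t+a-1<a-1$, so it is zero again.

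\section*{Appendix B}

We state the result used in Remark 2, in the notation of \cite{S}. The letters here are unrelated to those used above. For $|p|<1$ let
\[
\theta(x)=\prod_{s\ge0}(1-xp^s)(1-p^{s+1}/x),\qquad (x)_n=\theta(x)\theta(xq)\cdots\theta(xq^{n-1}),
\]
where several arguments denote a product. Give the step $(n-1,m)\to(n,m)$ the weight
\[
\frac{\theta(aq^{n+2m},bq^{2n},bq^{2n-1},aq^{1-n}/b,aq^{-n}/b)}{\theta(aq^n,bq^{2n+m},bq^{2n+m-1},aq^{1+m-n}/b,aq^{m-n}/b)}\,q^m .
\]
By \cite[Theorem 2.1]{S}, for $n\ge l$ and $m\ge k$,
\begin{multline*}
W((l,k),(n,m))=\frac{(q^{1+n-l},aq^{1+n+2k},bq^{1+n+k+l},aq^{1+k-n}/b)_{m-k}}{(q,aq^{1+l+2k},bq^{1+2n+k},aq^{1+k-l}/b)_{m-k}}\\
\times\frac{(aq^{1+l+2k},aq^{1-n}/b,aq^{-n}/b)_{n-l}}{(aq^{1+l},aq^{1+k-n}/b,aq^{k-n}/b)_{n-l}}\,\frac{(bq^{1+2l})_{2n-2l}}{(bq^{1+k+2l})_{2n-2l}}\,q^{(n-l)k}.
\end{multline*}
In all other cases there is no path and $W=0$. This formula may be inserted in \eqref{weighted} with independent generic parameters $(a,b,q,p)$ for each $v$.

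\end{document}
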